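\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fn}{\mathfrak n}
\begin{document}
\title{A note on the Einstein--dilaton equations in classical string theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the leading--order equations for the metric, antisymmetric
tensor and dilaton are equivalent to a property of classical bosonic test
strings: the focusing of neighbouring worldsheets, accumulated along their
null lines, has a potential. The dilaton is not assumed but is constructed
from this potential. In three and four dimensions the potential may be an
arbitrary function of position and null tangent. In higher dimensions there
are exceptional backgrounds, which we characterise, and which disappear if
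the potential is continuous. For generic holonomy a continuously
differentiable potential may contain any number of derivatives. Separate
potentials for left-- and right--moving lines give the Neveu--Schwarz tensor
equations of generalised supergravity.
\end{abstract}
\maketitle

A classical test string can move in any metric $g$ and any closed
three--form field $H$. Restrictions on these fields normally appear only on
quantisation. Weyl invariance at one loop requires a scalar $\Phi$, the
dilaton, such that \cite{cfmp}
\begin{equation}
R_{\mu\nu}-\tfrac14H_{\mu\alpha\beta}H_\nu{}^{\alpha\beta}
+2\nabla_\mu\nabla_\nu\Phi=0,\qquad
\nabla^\alpha\big(e^{-2\Phi}H_{\alpha\mu\nu}\big)=0 .
\label{field}
\end{equation}
The dilaton seems the least classical of the three fields, since it does not
enter the motion of the string at leading order in $\alpha'$.

Can one nevertheless recognise the solutions of (\ref{field}) by watching
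classical strings? Kar \cite{kar} took up this question for $H=0$. By
analogy with particles, he set to zero the trace of the mass matrix $M^2$ in
the worldsheet deviation equation \cite{dev}, a condition which also arises
from one--loop finiteness \cite{vp}. He then argued that it separates into
an Einstein or Brans--Dicke type equation for spacetime and a restriction on
the worldsheet curvature. The separation was heuristic, the scalar field was
left unspecified, and the extension to the antisymmetric tensor and dilaton
was conjectured. The trace formula has since been studied as a sum rule for
semiclassical strings \cite{forini}. The strongest classical derivation we
know of uses supersymmetry instead. Tseytlin and Wulff \cite{tw} showed that
$\kappa$--symmetry of the ten--dimensional Green--Schwarz string implies the
generalised supergravity equations of \cite{afhrt}, and that it does not
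imply the existence of a dilaton. We shall give a criterion which needs no
fermions, applies in every dimension $N\geq3$, and does produce the dilaton.

Two facts about point particles will guide us.

(i) The volume ${\cal V}$ of a small ball of free particles, initially at
relative rest with velocity $u$, obeys
$\ddot{\cal V}/{\cal V}=-R_{\mu\nu}u^\mu u^\nu$. The vacuum Einstein equation
says that there is no focusing of this kind (see, for example, \cite{bb}).

(ii) A force which does no net work round closed circuits has a potential.
The potential is not an extra assumption but is built from the force.

We shall ask that the focusing in (i) be conservative in the sense of (ii).
For particles this demand is locally empty, because only one geodesic passes
through each point of phase space. A null line on a string, however, can be
any null curve in spacetime. The demand then turns out to be exactly strong
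enough to give (\ref{field}), and it places no restriction on the worldsheet.

Let us first set up the deviation equation. Spacetime is a connected, simply
connected Lorentzian manifold of dimension $N\geq3$ and signature
$(-+\cdots+)$, and $g$, $H$ are smooth. (A multiply connected spacetime is
to be replaced by its universal cover.) Define the vector $H(a,b)$ by
$H(a,b)\cdot c=H(a,b,c)$, and the metric connections
$\nabla^\pm_a=\nabla_a\pm\frac12H(a,\cdot)$. Their curvatures are
$R^\pm(a,b)=[\nabla^\pm_a,\nabla^\pm_b]-\nabla^\pm_{[a,b]}$, and the trace
$\rho^\pm(a,b)$ of the map $w\mapsto R^\pm(w,a)b$ is
\begin{equation}
\rho^\pm_{\mu\nu}=R_{\mu\nu}-\tfrac14H_{\mu\alpha\beta}H_\nu{}^{\alpha\beta}
\pm\tfrac12\nabla^\alpha H_{\alpha\mu\nu}.
\label{rho}
\end{equation}
In conformal gauge a string is a map $x(\sigma^+,\sigma^-)$ whose tangents
$u=\partial_+x$ and $v=\partial_-x$ are future null, with
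$\Omega=-u\cdot v>0$. We write $D_+$ for $\nabla^+$ along $\partial_+$, and
$D_-$ for $\nabla^-$ along $\partial_-$. The equation of motion has the two
equivalent forms
\begin{equation}
D_+v=0,\qquad D_-u=0 .
\label{eom}
\end{equation}
Any two future null curves which cross at a point in different directions
are, near that point, the coordinate axes of a string. This follows from the
local existence theorem for the characteristic problem of a semilinear wave
system \cite{ch}. The constraints propagate from the axes because
(\ref{eom}) gives $\partial_+(v\cdot v)=\partial_-(u\cdot u)=0$.

If $\eta$ is the deviation vector of a family of strings, the $\nabla^+$
derivative of $v$ across the family equals $D_-\eta$. Varying (\ref{eom})
and the constraints therefore gives
\begin{equation}
D_+D_-\eta+R^+(\eta,u)v=0,\qquad u\cdot D_+\eta=v\cdot D_-\eta=0 .
\label{jac}
\end{equation}
To extract $M^2$, write $D_+u=(\partial_+\ln\Omega)u+K_+$ and
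$D_-v=(\partial_-\ln\Omega)v+K_-$, where $K_\pm$ are normal to the
worldsheet. For a normal field $n$,
\[
D_+n={\cal D}_+n+\Omega^{-1}(K_+\cdot n)\,v,\qquad
D_-n={\cal D}_-n+\Omega^{-1}(K_-\cdot n)\,u,
\]
where ${\cal D}$ is a metric connection on the normal bundle. Put
$\eta=n+au+bv$. The constraints say that $D_-\eta$ has no component along
$u$ and that $\partial_+b=-\Omega^{-1}K_+\cdot n$. In the normal part of
(\ref{jac}) the terms with undifferentiated $b$ cancel, since $\eta=v$ is a
solution. What is left is $\Box n+M^2n=0$, with
$\Box=-\Omega^{-1}({\cal D}_+{\cal D}_-+{\cal D}_-{\cal D}_+)$ and
\begin{equation}
M^2n=\frac{2}{\Omega^2}(K_+\cdot n)K_-
-\frac2\Omega\big(R^+(n,u)v\big)^\perp
-\frac1\Omega[{\cal D}_+,{\cal D}_-]n .
\label{mass}
\end{equation}
The last term is antisymmetric. The normal trace of $R^+(\cdot,u)v$ is
$\rho^+(u,v)$ minus the $v$ component of $R^+(v,u)v=-D_+D_-v$, and that
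component is $-\partial_+\partial_-\ln\Omega-\Omega^{-1}K_+\cdot K_-$. Hence
\begin{equation}
\Tr M^2=-{}^2R-\frac2\Omega\,\rho^+(u,v),\qquad
{}^2R=\frac2\Omega\,\partial_+\partial_-\ln\Omega ,
\label{trace}
\end{equation}
where ${}^2R$ is the worldsheet Ricci scalar. For $H=0$ this is the formula
of \cite{kar}.

We now see why the particle condition has to be changed. At a given point
and tangent plane, $K_+$ and $K_-$ can be chosen freely by bending the two
initial null curves. By (\ref{mass}), $\Tr M^2$ then takes every real value.
{\em There is no background, not even Minkowski space, in which $\Tr M^2$
vanishes on all strings.}

The string version of (i) is obtained by keeping the longitudinal directions
in the volume. On a line $\sigma^-=$ const, take $N$ solutions $\eta_A$ of
(\ref{jac}) which form a frame and obey $D_+\eta_A=0$ on the line. Such
solutions exist, as these are admissible characteristic data. Let ${\cal V}$
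be the volume which they span, and define $\Theta$ by
$D_-\eta_A=\Theta\eta_A$. The expansion across the line is
$\theta=\partial_-\ln{\cal V}=\Tr\Theta$. On the line, (\ref{jac}) reads
$(D_+\Theta)\eta_A=-R^+(\eta_A,u)v$, and so
\begin{equation}
\partial_+\theta=-\rho^+(u,v)=\tfrac12\Omega\,\big(\Tr M^2+{}^2R\big).
\label{ray}
\end{equation}
(Related identities occur in the Raychaudhuri equations of \cite{kar2} and
in the definition of the generalised Ricci tensor in \cite{sv}.) We call
$-\int\rho^+(u,v)\,d\sigma^+$ the {\em focusing} along a segment of this
line, and say that the line belongs to the $+$ family. For the $-$ family,
$\sigma^+=$ const, the focusing is $-\int\rho^-(v,u)\,d\sigma^-$.

Next comes the string version of (ii). Let $J^r$ be the bundle of $r$--jets
of future null curves. Its points are $j=(x;v_0,\dots,v_r)$, where $v_0$ is
the tangent and $v_m$ is its $m$th Levi--Civita derivative along the curve.
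At each point of a null line on a string we record the jet of the {\em other}
null line through that point. On a $+$ line, for instance, $v_0=v$ and
$v_m=\nabla_-^mv$. A function $F$ on $J^r$ is a {\em potential of order $r$}
for a family if
\begin{equation}
\text{focusing along a segment}=F(j_{\rm final})-F(j_{\rm initial})
\label{pot}
\end{equation}
for every segment in that family, on every string. We then say that $F$
serves the family. A {\em common} potential serves both. When $H=0$ the two
families are interchangeable and every potential is common.

Nothing is assumed in this definition about the form of $F$, or even about
its continuity. A potential of order zero thus exists precisely when the
focusing adds up to zero round every closed chain of segments. Here
consecutive segments are joined at equal $(x;v_0)$, and segments run
backwards are counted negatively. Our main claim is the following.

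{\em Let $F$ be a potential of order $r$ for one family or for both. Call
$\nabla^\pm$ relevant if $F$ serves the $\pm$ family. Assume any one of these
conditions:

{\rm(A)} $r=0$, and no null vector field is parallel for all the relevant
connections;

{\rm(B)} $r=0$, and $F$ is continuous;

{\rm(C)} $r=0$, $N\leq4$, and $F$ is a common potential;

{\rm(D)} $r$ is arbitrary, $F$ is $C^1$, and a relevant connection has the
whole Lorentz algebra as its holonomy algebra.

\noindent Then there is a smooth one--form $Z$ such that, for each family
served,
\begin{equation}
\rho^\pm_{\mu\nu}+2\nabla^\pm_\mu Z_\nu=0 .
\label{Z}
\end{equation}
Conversely, if (\ref{Z}) holds, $F=2Z(v_0)$ is a potential for that family.}

The converse is immediate from (\ref{eom}). It is the familiar identity
which makes the Weyl anomaly a total derivative on such backgrounds
\cite{cfmp,ht,fm}. For $H=0$ it amounts to the remark that the Ricci tensor
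of a steady gradient soliton is an exact vector--valued form \cite{pw}. The
new statement is the necessity of (\ref{Z}), to which we now turn.

We begin with the way jets evolve. Give $v_m$ the weight $m+1$. Along a $+$
line,
\begin{equation}
D_+v_m={\cal R}_m(u;v_0,\dots,v_{m-1}),\qquad
\partial_+\phi=-\rho^+(u,v_0),
\label{transport}
\end{equation}
where the extra variable $\phi$ records the focusing. Here ${\cal R}_0=0$,
and ${\cal R}_m$ is linear in $u$ and polynomial of weight $m+1$ in its other
arguments. This follows by induction from $\nabla_+v=\nabla_-u=\frac12H(v,u)$
and $\nabla_+v_{m+1}=\nabla_-\nabla_+v_m+R(u,v)v_m$. For a $-$ line one
reverses the sign of $H$.

This also shows what (D) means for the trace of \cite{kar}. Suppose that on
all strings $\Omega\Tr M^2$ is the $\partial_+$ derivative of some $C^1$
function of $x$ and finitely many of its derivatives. By (\ref{trace}) the
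same is true of $-\rho^+(u,v)$, say $-\rho^+(u,v)=\partial_+f$. After mixed
derivatives are eliminated, $f$ depends on $x$, $v_0,\dots,v_r$ and
$u_0,\dots,u_m$, where $u_i=\nabla_+^iu$. Now $u_{m+1}$ enters $\partial_+f$
only through the variation of $u_m$, and it can be shifted by any vector in
$u^\perp$. So the derivative of $f$ with respect to $u_m$ vanishes along
$u^\perp$. With the other arguments fixed, $u_m$ ranges over a connected set
with tangent space $u^\perp$: an affine space if $m\geq1$, and the cone with
one ray removed if $m=0$. Hence $f$ is independent of $u_m$ and, by descent,
of all the $u_i$. Thus $\Omega\Tr M^2$ is a total derivative along the lines
of a family exactly when that family has a $C^1$ potential of some order.

The first step of the proof frees us from null curves. For each sign,
(\ref{transport}) lifts a spacetime vector $u$ to a vector $\hat u$ at
$(j,\phi)$, and the lift is linear in $u$. Future null vectors not parallel
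to $v_0$ are realised by strings, and for $N\geq3$ they span the tangent
space. So $\hat u$ is tangent to $J^r\times\mathbb R$ for every $u$. The
system (\ref{transport}) is triangular and can be integrated along any
curve. By a {\em path} we mean a piecewise smooth curve $\gamma$ in
spacetime, with each piece marked by a relevant sign. Transport along it has
the form
\begin{equation}
j\mapsto\Pi_\gamma j,\qquad
(\Pi_\gamma j)_m=P_\gamma v_m+(\text{terms in }v_0,\dots,v_{m-1}),\qquad
\phi\mapsto\phi+\tau_\gamma(v_0),
\label{form}
\end{equation}
where $P_\gamma$ is a linear isometry, $\tau_\gamma$ is a linear form, and
the extra terms are polynomials of weight $m+1$.

Consider the lifts, with the relevant signs, of all local future null vector
fields. Restrict each lift to the open set where the field is not parallel
to $v_0$. Their integral curves are locally null lines of strings, so
$F-\phi$ is constant along them. It is therefore constant on each orbit,
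that is, on each set of points joined by forward and backward flows. By
Sussmann's theorem \cite{suss}, the orbits of a family of smooth local
vector fields are immersed submanifolds to which those fields are tangent.
By linearity, every $\hat u$ is then tangent to the orbits. The transport
equation along an arbitrary path can thus be solved locally within an orbit.
By uniqueness, the parameter values for which a solution lies in a given
orbit form an open set, so the solution stays in one orbit. We conclude that
\begin{equation}
F(\Pi_\gamma j)=F(j)+\tau_\gamma(v_0)\qquad\text{for every path }\gamma .
\label{all}
\end{equation}
No regularity of $F$ has been used.

The second step reduces the problem to algebra. Fix a point $o$ with tangent
space $V$. The transports round closed paths at $o$ form a subgroup $G$ of
the finite--dimensional Lie group of maps of the form (\ref{form}). Loops can
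be contracted while the marks on their parameter intervals are kept, so $G$
is arcwise connected. It is therefore a connected Lie subgroup \cite{yam}.
An element $\xi$ of its Lie algebra $\fg$ is a vector field
\[
\delta v_m=A_\xi v_m+(\text{terms in }v_0,\dots,v_{m-1}),\qquad
\delta\phi=c_\xi\cdot v_0 ,
\]
with $A_\xi\in\mathfrak{so}(V)$ and $c_\xi\in V$. We use the bracket
$[\xi,\zeta]=d\xi(\zeta)-d\zeta(\xi)$, which is the matrix commutator for
linear fields. The $A_\xi$ then form a subalgebra $\fh$, which contains the
holonomy algebra of each relevant connection, and $c$ is a cocycle:
\begin{equation}
c_{[\xi,\zeta]}=A_\xi c_\zeta-A_\zeta c_\xi .
\label{coc}
\end{equation}
Let $V^{\fh}$ be the space of vectors annihilated by $\fh$. Such a vector $w$
extends to a field which is parallel for the relevant connections. For these,
$R^\pm(\cdot,\cdot)w=0$, and so $\rho^\pm(\cdot,w)=0$. Consequently
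\begin{equation}
c_\xi\perp V^{\fh}.
\label{perp}
\end{equation}

Call $c$ trivial if $c_\xi=-A_\xi z$ for a fixed $z\in V$. In that case
$\phi-z\cdot v_0$ is invariant under $G$, and the formula
\begin{equation}
2Z(P_\gamma w)=z\cdot w+\tau_\gamma(w),\qquad w\in V,
\label{build}
\end{equation}
defines a one--form $Z$ at the end of any path $\gamma$ from $o$,
independently of the path. It is smooth, as one sees by using radial paths
in a chart. Differentiating (\ref{build}) along $\gamma$ gives (\ref{Z}). It
is therefore enough to show that $c$ is trivial. While doing so we may
subtract a trivial cocycle from $c$ and the corresponding function
$z\cdot v_0$ from $F$ at $o$. This preserves (\ref{all}) for closed paths,
as well as (\ref{coc}) and (\ref{perp}).

We shall use Whitehead's lemma in the following form \cite{hs}. If a Lie
algebra is reductive, and acts completely reducibly and without nonzero
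invariant vectors on a finite--dimensional space, then every cocycle with
values in that space is trivial. An algebra with a faithful, completely
reducible representation is reductive. Subalgebras of the Lorentz algebra
need not be of this kind, and they can have nontrivial cocycles. For
indecomposable subalgebras these were computed by Alekseevsky, Cort\'es and
Leistner \cite{acl}. We need arbitrary subalgebras, and our cocycles obey
further conditions, so we argue directly.

Take $r=0$ and write $v$ for $v_0$. If $v$ is future null and $A_\xi v=0$,
then (\ref{all}) applied to $\exp t\xi$ gives $F(v)=F(v)+t\,c_\xi\cdot v$.
Thus
\begin{equation}
A_\xi v=0,\quad v\ \text{null}\qquad\Longrightarrow\qquad c_\xi\cdot v=0 .
\label{fix}
\end{equation}
In particular $A_\xi=0$ implies $c_\xi=0$, and we may write $c_A$ with
$A\in\fh$. Given null vectors $k,l$ with $k\cdot l=-1$, we denote their
Euclidean orthogonal complement by $E$, and the null rotations about $k$ by
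\[
T_ew=(e\cdot w)\,k-(k\cdot w)\,e,\qquad e\in E .
\]
There are three possibilities for $\fh$.

The first is that $\fh$ preserves no null line. Every invariant subspace is
then nondegenerate, for otherwise it would meet its orthogonal complement in
an invariant null line. So $V$ is completely reducible. By (\ref{perp}), $c$
takes values in $(V^{\fh})^\perp$, which contains no nonzero invariant
vector. Whitehead's lemma shows that $c$ is trivial.

The second is that $\fh$ preserves the line of a null vector $k$, and that
$Bk=k$ for some $B\in\fh$. Choose $l$ with $Bl=-l$, so that $B$ acts on $E$
as an infinitesimal rotation. The eigenvalues of ${\rm ad}\,B$ are imaginary
on the Lorentz generators which preserve both null lines. They have real
part $1$ on the null rotations, since $[B,T_e]=T_{(1+B)e}$. Therefore
\[
\fh=\fh_0\oplus\{T_e:e\in E_1\},
\]
where $E_1\subset E$ and $\fh_0$ preserves both lines. The algebra $\fh_0$
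acts completely reducibly on $V$. As $V=\ker B\oplus{\rm im}\,B$, a
subtraction makes $c_B\in\ker B\subset E$. Equation (\ref{coc}) for the pair
$B,T_e$ now says that the map $e\mapsto c_{T_e}$ mod $k$ intertwines $1+B$ on
$E_1$ with $B$ on $V/\mathbb Rk$. The eigenvalues of the former have real
part $1$, and those of the latter have real part $0$ or $-1$, so the map is
zero. Hence $c_{T_e}=(s\cdot e)k=T_es$ for some $s\in E_1$, and a second
subtraction makes $c_{T_e}=0$.

Equation (\ref{coc}) for the pair $A,T_e$ then gives $T_ec_A=0$. So $c$ takes
values in the common kernel $V'$ of the $T_e$ with $e\in E_1$. This is an
$\fh_0$--module, and $V'=V^{\fh}\oplus\fh_0V'$. The two summands are
orthogonal, and the first lies in the Euclidean space $E$. By (\ref{perp}),
$c$ takes values in the second. Whitehead's lemma supplies $z\in V'$ with
$c_A=-Az$ on $\fh_0$. Both sides vanish on the $T_e$, so $c$ is trivial.

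The third possibility is that $\fh$ annihilates a future null vector $k$.
This happens exactly when there is a null field parallel for the relevant
connections, so case (A) is already proved. Future null vectors off the ray
of $k$ can be written as
\begin{equation}
v=p\,\big(l+y+\tfrac12y^2k\big),\qquad p=-k\cdot v>0,\quad y\in E .
\label{py}
\end{equation}
An element $A=\omega_A+T_{a_A}$ of $\fh$, with $\omega_A\in\mathfrak{so}(E)$,
fixes $p$ and acts on $y$ by the Euclidean motion
$\delta_Ay=\omega_Ay+a_A$. Since $c_A\perp k$, we have
$c_A\cdot v=p\,f_A(y)$ with $f_A$ affine in $y$. Equations (\ref{coc}) and
(\ref{fix}) become
\begin{equation}
f_{[A,A']}=\delta_{A'}f_A-\delta_Af_{A'},\qquad
f_A(y)=0\ \text{ wherever }\ \delta_Ay=0 .
\label{aff}
\end{equation}
We claim that
\begin{equation}
f_A=\delta_Aq,\qquad q=\tfrac12\,y\cdot Sy+s\cdot y,
\label{q}
\end{equation}
for some vector $s$ and some symmetric $S$ which commutes with every
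$\omega_A$. Subtracting such a $\delta_Aq$ keeps $f_A$ affine and preserves
(\ref{aff}), so we can remove $f$ in stages.

Let $E_1=\{e:T_e\in\fh\}$. The $\omega_A$ form a reductive algebra $\fr$,
which preserves $E_1$. Decompose $E=E_1\oplus E_0\oplus E_2$ orthogonally,
where $E_0$ is the part of $E_1^\perp$ annihilated by $\fr$. The $E_2$
component of $a_A$ is a cocycle of $\fr$. By Whitehead's lemma we can remove
it by shifting the origin of $y$, that is, by changing $l$. The vectors $a_A$
then fill a subspace $U=E_1\oplus U_0$ with $U_0\subset E_0$.

For $e\in E_1$ write $f_{T_e}=\Sigma e\cdot y+s\cdot e$. Equation (\ref{aff})
for two translations gives $\Sigma e\cdot e'=\Sigma e'\cdot e$. For the pair
$A,T_e$, its part linear in $y$ gives $\Sigma\omega_Ae=\omega_A\Sigma e$.
Extend $\Sigma$ to a symmetric operator $S$ whose $E_1^\perp\times E_1^\perp$
block is zero. This commutes with $\fr$, and subtracting the corresponding
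$\delta_Aq$ makes $f_{T_e}=0$. By (\ref{aff}), $f_A$ is now independent of
the $E_1$ component of $y$, so $f_A=f^0_A(y_0)+m_A\cdot y_2$ with
$y_0\in E_0$ and $y_2,m_A\in E_2$. The vectors $m_A$ form a cocycle of $\fr$,
which Whitehead's lemma removes with a $q$ linear in $y_2$. If $a_A$ has no
$E_0$ component, then $A-T_{a_A}$ lies in $\fh$ and fixes $E_0$ pointwise, so
$f^0_A=0$. Thus $f^0_A$ depends only on the $U_0$ component of $a_A$. It is
a cocycle for the translations $U_0$ of $E_0$, and is removed by a quadratic
function of $y_0$, just as $f_{T_e}$ was. This proves (\ref{q}). It follows
that $F-pq$ is invariant under $G$.

Suppose that, for some number $\lambda$,
\begin{equation}
Sa=\lambda a\qquad\text{for all }a\in U .
\label{scalar}
\end{equation}
Then $y\cdot(S-\lambda)y$ is invariant, and we may replace $S$ by $\lambda$
in (\ref{q}). By (\ref{py}), $pq$ becomes linear in $v$, so $c$ is trivial.
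We shall derive (\ref{scalar}) from each of (B) and (C).

Let $F$ be continuous. Take $e,\tilde e\in E$ of equal nonzero length, such
that $te$ and $t\tilde e$ lie on the same orbit of $G$ for every $t$. Put
$p=2/(t^2e^2)$ and let $t\to\infty$. Both of the corresponding null vectors
tend to $k$, while $pq$ tends to $e\cdot Se/e^2$ and to
$\tilde e\cdot S\tilde e/e^2$. Invariance of $F-pq$ and continuity at $k$
give $e\cdot Se=\tilde e\cdot S\tilde e$. Now $w+U$ is an orbit for every
$w\in E_0$, because the $\delta_Ay$ span $U$ at each of its points. Also,
$w+E_1$ lies in an orbit for every $w\in E$. Taking $e,\tilde e\in U$ shows
that $a\cdot Sa=\lambda a^2$ on $U$. Taking $e,\tilde e=w\pm a$, with
$a\in U$ and $w\perp U$, shows that $w\cdot Sa=0$ whenever $a\in E_1$ or
$w\in E_0$. The remaining block, with $a\in U_0$ and $w\in E_2$, vanishes
because $S$ commutes with $\fr$. This gives (\ref{scalar}) and proves case
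(B).

Under (C) we have $\dim E\leq2$. If $\fr\neq0$, a symmetric $S$ commuting
with it is a multiple of the identity. If $\fr=0$, both connections are flat
on $k^\perp/\mathbb Rk$. For $w\perp k$ we then have
$R^\pm(b,a)w=\mu(b)\,k$, where the linear form $\mu$ depends on $a$ and $w$,
and so $\rho^\pm(a,w)=\mu(k)$. But $k$ is parallel for both connections,
which means that $\nabla k=0$ and $i_kH=0$. Together with $dH=0$ these give
$R(k,\cdot)=0$, $i_k\nabla_aH=0$ and $\nabla_kH={\cal L}_kH=0$. Hence
$R^\pm(k,\cdot)=0$ and $\mu(k)=0$. So $\tau_\gamma$ vanishes on $k^\perp$,
every $f_A$ is constant, and (\ref{q}) gives (\ref{scalar}) with $\lambda=0$.
This proves case (C).

It remains to treat (D), where we may take $r\geq1$. Here
$\fh=\mathfrak{so}(V)$ is semisimple. By Levi's theorem
$\fg=\fs\ltimes\fn$, where $\fn$ is the kernel of $\xi\mapsto A_\xi$ and
$\fs$ is a copy of $\fh$. We name the elements of $\fs$ by their images in
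$\fh$. By Whitehead's lemma we may assume that $c=0$ on $\fs$.
Differentiating (\ref{all}) gives
\begin{equation}
dF(\xi)=c_\xi\cdot v_0 ,
\label{dF}
\end{equation}
so $F$ is invariant under $\fs$. By (\ref{coc}), $c:\fn\to V$ is a map of
$\fs$--modules. We must show that it is zero.

If not, it is onto, and it has an equivariant right inverse by complete
reducibility. Choose future null vectors $k,l$ as before and a unit vector
$e\in E$. Let $B\in\fs$ be the boost with $Bk=k$, $Bl=-l$, $BE=0$, and put
$T=T_e\in\fs$. There is then a $\xi\in\fn$ with $c_\xi=l$ and $[B,\xi]=-\xi$.
Regard all of these as vector fields on the fibre of $J^r$ at $o$. They
commute with the scaling field $\Delta$, given by $\delta v_m=(m+1)v_m$. So
$Y=B-\Delta$ obeys
\begin{equation}
[Y,T]=T,\qquad[Y,\xi]=-\xi ,
\label{weights}
\end{equation}
and $Y$, $T$, $\xi$ are all tangent to the submanifold $L$ on which $v_0=k$.

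On $L$, with the lower entries fixed, $v_m$ ranges over an affine space
modelled on $k^\perp$. The $m$th component of $Y$ is affine in $v_m$, with
linear part $B-m-1$. On $k^\perp$ this has the eigenvalue $-m$ along $k$ and
the eigenvalue $-m-1$ on $E$, so it is invertible for $m\geq1$. When the
lower components of $Y$ vanish, the $m$th lies in $k^\perp$. We can therefore
solve for $v_1,\dots,v_r$ in turn and find a point $j_*\in L$ where $Y=0$.
The linearisation $Y'$ of $Y|_L$ at $j_*$ is block triangular, with the
eigenvalues just listed. All of them are negative, and $-1$ is simple.

At $j_*$, (\ref{weights}) reads $Y'T(j_*)=T(j_*)$ and $Y'\xi(j_*)=-\xi(j_*)$.
The first equation forces $T(j_*)=0$. So $T$ too has a linearisation $T'$,
and $[Y',T']=T'$. Projection onto the $v_1$ component intertwines $Y'$ with
$B-2$ on $k^\perp$. Hence $Y'$ has a generalised eigenvector $w$, of
eigenvalue $-2$, whose $v_1$ component is $e$. Then $T'w$ belongs to the
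eigenvalue $-1$, and it is nonzero because its $v_1$ component is $T_ee=k$.
So $\xi(j_*)$ is a multiple of $T'w$. But $F$ is invariant under the flow of
$T$, which fixes $j_*$, and so $dF(T'w)=0$. Thus $dF(\xi)=0$ at $j_*$,
whereas (\ref{dF}) gives $l\cdot k=-1$. This contradiction proves case (D)
and completes the proof of the claim.

Which field equations have we obtained? By (\ref{rho}), the symmetric and
antisymmetric parts of (\ref{Z}) are
\begin{equation}
\begin{aligned}
R_{\mu\nu}-\tfrac14H_{\mu\alpha\beta}H_\nu{}^{\alpha\beta}
+2\nabla_{(\mu}Z_{\nu)}&=0,\\
\nabla^\alpha H_{\alpha\mu\nu}-2Z^\alpha H_{\alpha\mu\nu}
\pm4\nabla_{[\mu}Z_{\nu]}&=0 .
\end{aligned}
\label{one}
\end{equation}
For a single family these are the generalised type I equations (1.3) and
(1.4) of \cite{tw}, up to the sign convention for $H$. If each family has its
own potential, there are two one--forms, which we write as $Z^\pm=X\mp I$.
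Since $\rho^-_{\mu\nu}=\rho^+_{\nu\mu}$, they satisfy
$\nabla^+_\mu Z^+_\nu=\nabla^-_\nu Z^-_\mu$, that is,
\begin{equation}
\nabla_{(\mu}I_{\nu)}=0,\qquad
2\nabla_{[\mu}X_{\nu]}+I^\alpha H_{\alpha\mu\nu}=0 .
\label{two}
\end{equation}
Equations (\ref{one}) and (\ref{two}) are the tensor equations of generalised
type II supergravity without Ramond--Ramond fields \cite{afhrt,tw}, and $I$
is its Killing vector. Finally, for a common potential a single $Z$ works for
both signs, so $I=0$. Then (\ref{two}) says that $Z$ is closed. Hence
$Z=d\Phi$, and (\ref{one}) becomes (\ref{field}). The potential may now be
taken to be $2v^\mu\partial_\mu\Phi$, and (\ref{ray}) becomes
\begin{equation}
\partial_+\partial_-\ln\big(e^{-2\Phi}{\cal V}\big)=0
\end{equation}
on the null line. The dilaton is the weight with which volumes must be
measured if the law (i) is to hold for strings.

We next describe the backgrounds which escape (A)--(C) at order zero. They
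have a parallel null vector $k$, and (\ref{q}) still holds. As $p$ and $py$
are linear in $v$, we can write $pq=Q_o(v,v)/(k\cdot v)$ for a quadratic form
$Q_o$. Adding a multiple of $g$ makes $Q_o$ traceless. For closed paths,
invariance of $F-pq$ and (\ref{all}) give
\[
Q_o(P_\gamma v,P_\gamma v)-Q_o(v,v)=(k\cdot v)\,\tau_\gamma(v)
\]
on the null cone. Both sides are traceless quadratic forms, since
$\tau_\gamma(k)=0$, so they agree for all $v$. As in (\ref{build}), the rule
$Q(P_\gamma w,P_\gamma w)=Q_o(w,w)+(k\cdot w)\tau_\gamma(w)$ now defines a
smooth symmetric tensor $Q$, and for the relevant signs
\begin{equation}
\nabla^\pm_\mu k_\nu=0,\qquad
\nabla^\pm_\mu Q_{\alpha\beta}+\rho^\pm_{\mu(\alpha}k_{\beta)}=0 .
\label{Q}
\end{equation}
Conversely, let $k$ be null and let (\ref{Q}) hold. Put
$F=Q(v,v)/(k\cdot v)$ off the ray of $k$, and $F=0$ on it. Transport
preserves that ray and the focusing vanishes there, so $F$ is a potential.
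Thus a potential of order zero exists if and only if (\ref{Z}) or (\ref{Q})
has a solution.

An example shows that the second alternative is needed for every $N\geq5$.
Take $H=0$ and
\begin{equation}
ds^2=-2\,d\chi\,d\psi+\chi\,\big(h+dz_1^2+\dots+dz_{N-4}^2\big),\qquad\chi>0,
\label{example}
\end{equation}
where $h$ is the metric of the unit two--sphere. This is modelled on
Tseytlin's backgrounds \cite{ts}, in which the transverse metric follows the
renormalisation group flow in $\chi$. In (\ref{example}) the sphere does so
but the flat factor does not. If $\bar g$ is the metric in brackets, the
Christoffel symbols other than those of $\bar g$ are
$\Gamma^\psi_{ij}=\frac12\bar g_{ij}$ and
$\Gamma^i_{\chi j}=\delta^i_j/2\chi$. The Ricci tensor is
$h+(N-2)\,d\chi^2/4\chi^2$. When $v$ is parallel transported with velocity
$u$, the component $v^\chi$ is constant, and $\chi\,h(v,v)$ changes at the
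rate $-v^\chi h(u,v)$. Therefore
\[
F=\frac{\chi\,h(v,v)}{v^\chi}+\frac{(N-2)\,v^\chi}{4\chi},
\]
extended by zero to the ray of $k=\partial_\psi$, is a common potential. Yet
there is no dilaton. The $\mu\psi$ components of (\ref{field}) would make
$\partial_\psi\Phi$ a constant $\beta$. The sphere components read
$2\,{\rm Hess}_h\Phi=(\beta-1)h$, and integrating their trace over the sphere
gives $\beta=1$. For a flat coordinate $z$ we get $\partial_z^2\Phi=\beta/2$
and $\partial_\chi\partial_z\Phi=\partial_z\Phi/2\chi$, which are compatible
only if $\beta=0$. So the bound on $N$ in (C) is sharp, and continuity cannot
be dropped from (B).

It is instructive to return to the Einstein spaces
$R_{\mu\nu}=\Lambda g_{\mu\nu}$, $H=0$, which were admitted in \cite{kar}. If
$\Lambda\neq0$ there is no parallel vector, so a potential of order zero
would give $2\nabla_\mu\nabla_\nu\Phi=-\Lambda g_{\mu\nu}$. The Ricci
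identity then gives $R_{\mu\nu}\nabla^\nu\Phi=0$, so $\Phi$ is constant,
which is absurd. Only the Ricci--flat spaces survive. The three--dimensional
black hole, with $\Lambda=-2/\ell^2$, becomes admissible once $H$ is taken to
be $2/\ell$ times the volume form, for then $\rho^\pm=0$. This is the value
found in string theory by Horowitz and Welch \cite{hw}.

We collect the results, for a simply connected background of dimension
$N\geq3$.

\begin{itemize}
\item The focusing of classical strings has a continuous common potential of
order zero if and only if there is a function $\Phi$ for which
$(g,H,\Phi)$ solves (\ref{field}). Continuity need not be assumed if $N\leq4$,
or if no null vector field is parallel for both $\nabla^+$ and $\nabla^-$.

\item With no regularity assumed, the only further backgrounds which have a
common potential of order zero are those solving (\ref{Q}) for both signs.
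Such backgrounds without a dilaton exist in every dimension $N\geq5$.

\item A continuous potential of order zero for one family exists if and only
if (\ref{one}) can be solved. Separate ones for the two families exist if
and only if (\ref{one}) and (\ref{two}) can be solved.

\item The condition $\Tr M^2=0$ never holds on all strings. When
$\nabla^\pm$ have full Lorentz holonomy, $\Omega\Tr M^2$ is the derivative of
a local $C^1$ expression along each family of null lines, with any number of
derivatives allowed, if and only if (\ref{one}) and (\ref{two}) can be
solved. If $H=0$, or if there is no Killing vector, this is equivalent to
(\ref{field}).
\end{itemize}

Full holonomy is the generic situation, since it is enough that the curvature
operators span the Lorentz algebra at a single point. The criterion is also
sharper than one--loop finiteness of the $\sigma$ model. For $H=0$,
finiteness requires only $R_{\mu\nu}+2\nabla_{(\mu}Z_{\nu)}=0$, and the
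arguments which then replace $Z$ by a gradient rely on a compact Riemannian
target \cite{ht,pwit}. Here the gradient appears with no such assumption.
Furthermore, (\ref{field}) is known to imply that
$R-\frac1{12}H^2+4\nabla^2\Phi-4(\nabla\Phi)^2$ is constant \cite{cfmp}. The
Brans--Dicke type theory anticipated in \cite{kar} is thereby identified as
the one with scalar $e^{-2\Phi}$ and parameter $-1$.

That the focusing should be conservative is a physical postulate, as was the
trace condition which it replaces. What we have proved is its equivalence to
the field equations. It does not fix the constant just mentioned, which in
the quantum theory is set by the central charge, nor does it impose the
condition $X\cdot I=0$ of \cite{tw}. It says nothing about Ramond--Ramond
fields or corrections in $\alpha'$. We have also left open whether, in
backgrounds of reduced holonomy, a potential of higher order can exist when
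none of order zero does.

\end{document}
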